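\documentclass[a4paper, 11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}

\begin{document}

\title{On formal group laws of elliptic genera of level $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $N\ge2$ we find a relation between the two series in the Buchstaber formal group law which singles out the elliptic genera of level dividing $N$. This solves a problem of Buchstaber. We also prove Bunkova's reformulation of this problem, previously known for $N\le6$, and find a minimal set of generators for the coefficient ring of the elliptic genus of level $N$.
\end{abstract}

\maketitle

\section*{Introduction}

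In \cite{hi88} Hirzebruch introduced the elliptic genus of level $N$ for every $N\ge2$. It is a specialisation of the Krichever genus \cite{kr90}. Buchstaber \cite{bu90} showed that the latter corresponds to the formal group law
\begin{equation}\label{buch}
F(u,v)=\frac{u^2A(v)-v^2A(u)}{uB(v)-vB(u)},
\end{equation}
where $A(u)=1+\sum_{n\ge1}A_nu^n$ and $B(u)=1+\sum_{n\ge1}B_nu^n$. The right hand side does not depend on $A_2$ and $B_1$, and we always set $A_2=B_1=0$.

The genera of small level are singled out by relations between $A$ and $B$. The relation is $A=1$ for level $2$ \cite{bu90} and $A^2=B+2A_1u$ for level $3$ \cite{bu-bu15}. A relation for level $4$ was found in \cite{bun16}, see also \cite{us17}. Buchstaber posed the problem of finding such relations for arbitrary $N$ (see \cite[\S4]{bun21}). Bunkova \cite{bun19} proposed the relation
\begin{multline}\label{bunk}
(B+b_1u)^2\cdots(B+b_{l-1}u)^2(B+b_lu)^{N-2l}=\\
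=A^2(A+a_1u^2)^2\cdots(A+a_{m-1}u^2)^2(A+a_mu^2)^{N-1-2m},
\end{multline}
where $l=\lfloor\frac{N-1}2\rfloor$, $m=\lfloor\frac{N-2}2\rfloor$, and $a_i$, $b_i$ are parameters. She reformulated the problem as follows: prove that the genus of level $N$ satisfies \eqref{bunk}, and that every solution of \eqref{bunk} has level at most $N$. She proved this for $N\le6$.

A related problem is to describe the coefficient ring of the formal group law of level $N$, that is, the image of the complex bordism ring under the genus. Its generators were found for $N=2$ in \cite{bu-us15}, for $N=3$ in \cite{bu-bu-us16} and for $N=4$ in \cite{bun21}. The last paper also contains partial results for $N=5,6$.

Here we answer these questions for all $N$. We prove that the genera of level dividing $N$ are singled out by the relation
\begin{equation}\label{rel}
A^{N-1}=\sum_{i=0}^{N-2}c_iu^iE_{N-2-i},\qquad\text{where}\quad E_{2k}=A^k,\quad E_{2k+1}=A^kB
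\end{equation}
(Theorem \ref{main}). It has no auxiliary parameters, since the $c_i$ are determined as integral polynomials in the coefficients of $A$ and $B$. We also prove both statements about \eqref{bunk} (Theorem \ref{product}). Finally, we show that the coefficient ring needs a generator of weight $n\ge5$ exactly when $n$ is a power of a prime $p$ and either $p\mid N$ or $n\le N-2$ (Theorem \ref{ring}).

Over $\Q$ these genera have other descriptions. Hirzebruch \cite{hi88} gave a differential equation for the exponential, and H\"ohn \cite{ho91} described the genera of level dividing $N$ by two equations of weights $N-1$ and $N+1$ in the parameters of the Krichever genus. We recover two such equations from \eqref{rel}. The computation of the coefficient ring relies on the fact that \eqref{rel} is defined over $\Z$.

\section{Preliminaries}

We identify the complex bordism ring $\varOmega^U$ with the Lazard ring and grade it by \emph{weight}, which is half the dimension. Thus genera $\varOmega^U\to R$ are the same as formal group laws over $R$. A law $F$ over a $\Q$-algebra is determined by its \emph{exponential} $f(x)=x+\ldots$, which satisfies $f(x+y)=F(f(x),f(y))$. We denote by $\bar u$ the series with $F(u,\bar u)=0$. See \cite[Appendix E]{bu-pa15} for these notions.

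By Lazard's theorem $\varOmega^U=\Z[e_1,e_2,\ldots]$, where $e_n$ has weight $n$, and modulo decomposable elements the universal law is
\begin{equation}\label{laz}
F(u,v)\equiv u+v+\sum_{n\ge1}e_n\frac{(u+v)^{n+1}-u^{n+1}-v^{n+1}}{d_n}.
\end{equation}
Here $d_n=p$ if $n+1$ is a power of a prime $p$, and $d_n=1$ otherwise. For a graded quotient $R$ of $\varOmega^U$ we denote by $\rho(R,n)$ the order of $e_n$ in $R$ modulo decomposables. The elements $e_n$ with $\rho(R,n)>1$ form a minimal set of generators of $R$.

A formal group law of the form \eqref{buch} is called a \emph{Buchstaber law}. We need the following part of the description of the universal Buchstaber law due to Buchstaber and Ustinov.

\begin{theorem}[{\cite[Theorem 6.1]{bu-us15}, see also \cite[\S4]{bun21}}]\label{bu}
Let $R$ be a torsion-free graded quotient of $\varOmega^U$ over which the universal law becomes a Buchstaber law, and let $n\ge5$. If $n$ is a power of a prime $p$, then $\rho(R,n)$ divides $p$. Otherwise $\rho(R,n)=1$.
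\end{theorem}

The universal ring of \cite{bu-us15} also has generators of weights $2^k-2$, $k\ge3$. They can be chosen of order two, and so they vanish in $R$.

Given a Buchstaber law over a $\Q$-algebra $R$, put
$$u=f(x),\qquad\alpha=\frac{A_1}2,\qquad X=\frac{A(u)}{u^2},\qquad Y=\frac{B(u)}u+\alpha.$$
Then $X=x^{-2}+\ldots$ and $Y=x^{-1}+\ldots$ are Laurent series in $x$. A prime will denote the derivative in $x$.

\begin{lemma}\label{ode}
There are $\mu_2,\mu_3,\mu_4\in R$ such that
\begin{gather}
f'/f=Y+\alpha,\qquad Y'=Y^2-2X-\mu_2,\qquad X'=\mu_3-2XY,\label{sys}\\
XY^2=X^2+\mu_2X+\mu_3Y+\mu_4,\label{int}\\
(X')^2=4X^3+4\mu_2X^2+4\mu_4X+\mu_3^2.\label{cubic}
\end{gather}
The coefficients of $f$ are universal polynomials in $\alpha,\mu_2,\mu_3,\mu_4$. Moreover,
\begin{equation}\label{ab}
A(u)=-\frac u{\bar u},\qquad B(u)=\frac{\partial F}{\partial v}(u,0)-A_1u.
\end{equation}
\end{lemma}

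\begin{proof}
Write $F=u+F_1(u)v+F_2(u)v^2+F_3(u)v^3+\ldots$ Clearing the denominator in \eqref{buch} and comparing the terms up to $v^3$ we get
\begin{gather*}
F_1=B+A_1u,\qquad uF_2=BF_1-B_2u^2-A,\\
uF_3=BF_2-B_2uF_1+(A_3-B_3)u^2.
\end{gather*}
The derivatives of $f(x+y)$ in $x$ and in $y$ agree, that is, $F'=F_1(v)\,\partial F/\partial v$. Hence
$$f'=F_1,\qquad F_1'=2F_2+A_1F_1,\qquad F_2'=3F_3+2A_1F_2+B_2F_1.$$
We have $F_1/u=Y+\alpha$ and $G:=F_2/u=Y^2-\alpha^2-B_2-X$. So the first two equations give the first two formulas in \eqref{sys}, with $\mu_2=\alpha^2+2B_2$. The third one becomes $G'=2YG-2B_2Y+\mathrm{const}$. Since $G'=2YY'-X'$ and $Y'=G-X-B_2$, it says that $X'+2XY$ is a constant $\mu_3$.

By \eqref{sys} the derivative of $XY^2-X^2-\mu_2X-\mu_3Y$ is zero. This gives \eqref{int}, and \eqref{cubic} follows by squaring $X'=\mu_3-2XY$.

Equation \eqref{cubic} determines the coefficients of $X=x^{-2}+\ldots$ recursively; in particular, $X$ is even. Then $Y=(\mu_3-X')/2X$, and $f$ is determined by $f'/f$. Finally, $Y(-x)=\mu_3/X-Y$, so the logarithmic derivative of $fX$ is $\alpha+Y(-x)$. Therefore $fX=-1/f(-x)$, which is the first formula in \eqref{ab}.
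\end{proof}

Let $R=\C$. We call $f$ \emph{non-degenerate} if the cubic polynomial in \eqref{cubic} has simple roots. In this case $X=\wp(x)-\wp(z)$ for a lattice $\varLambda=\Z\omega_1+\Z\omega_2$ and a point $z\notin\varLambda$ with
$$\mu_2=3\wp(z),\qquad\mu_3=-\wp'(z),\qquad\mu_4=\wp''(z)/2.$$
Then $Y=\zeta(x)-\zeta(x-z)-\zeta(z)$ is an elliptic function with simple poles at $0$ and $z$, and $f$ is the Krichever function
$$f(x)=\frac{\sigma(x)\sigma(z)}{\sigma(z-x)}\,e^{(\alpha-\zeta(z))x}.$$
Conversely, every such function is the exponential of a Buchstaber law (see \cite{bu90} or \cite[Theorem E.5.4]{bu-pa15}). Hence the four parameters are independent, and Buchstaber laws over $\Q$-algebras are classified by $\Q[\alpha,\mu_2,\mu_3,\mu_4]$. The generators have weights $1,2,3,4$. By \eqref{ab} the map $\varOmega^U\otimes\Q\to\Q[\alpha,\mu_2,\mu_3,\mu_4]$ is onto, and so it is bijective in weights at most $4$.

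A non-degenerate $f$ satisfies $f(x+\omega_i)=\varepsilon_if(x)$ with the \emph{multipliers}
$$\varepsilon_i=\exp\bigl(\eta_iz+(\alpha-\zeta(z))\omega_i\bigr),\qquad\eta_i=\zeta(x+\omega_i)-\zeta(x).$$
The triple $(\mu_2,\mu_3,\mu_4)$ amounts to a Weierstrass cubic with an affine point. So $(\omega_1,\omega_2,z,\alpha)$ are local coordinates on the non-degenerate part of the parameter space $\C^4$. By the Legendre relation $\eta_1\omega_2-\eta_2\omega_1=2\pi i$, the same is true of $(\omega_1,\omega_2,\varepsilon_1,\varepsilon_2)$, and
\begin{equation}\label{leg}
z\equiv\frac{\omega_2\log\varepsilon_1-\omega_1\log\varepsilon_2}{2\pi i}\mod\varLambda.
\end{equation}

In the degenerate case we write the cubic as $4(X+\kappa^2)(X+\kappa^2-\delta^2)^2$, choosing the sign of $\kappa$ so that $\mu_3=2\kappa(\kappa^2-\delta^2)$. Put $w=\delta\coth\delta x$, or $w=1/x$ if $\delta=0$. Since $w'=\delta^2-w^2$, we find
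\begin{equation}\label{deg}
X=w^2-\kappa^2,\qquad Y=w+\frac{\kappa^2-\delta^2}{w-\kappa},\qquad f=\frac{e^{(\alpha-\kappa)x}}{w-\kappa}.
\end{equation}
For $\delta\ne0$ the rational functions of $w$ are the rational functions of $T=e^{2\delta x}$, and the points $w=-\delta,\delta$ correspond to $T=0,\infty$. For any $\delta$, the function $e^{cx}$ is rational in $w$ only if $c\in2\delta\Z$.

If $\kappa^2=\delta^2$, then $\mu_2=\delta^2$, $\mu_3=\mu_4=0$, and
\begin{equation}\label{abel}
f(x)=\frac{e^{sx}-e^{tx}}{s-t},\qquad s=\alpha+\delta,\quad t=\alpha-\delta
\end{equation}
(or $xe^{sx}$ if $s=t$). This is the exponential of the \emph{Abel formal group law} \cite{bu-kh90}.

A non-degenerate $f$ has \emph{level $N$} if the pair $(\varepsilon_1,\varepsilon_2)$ has order $N$, that is, if $N$ is the least positive integer such that $f^N$ is $\varLambda$-periodic. By \eqref{leg} the point $z$ then has order $N$ in $\C/\varLambda$, so $N\ge2$. By an \emph{elliptic function of level $N$} we mean any coefficientwise limit of such series.

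Put $q=e^{2\pi i\tau}$ with $\operatorname{Im}\tau>0$, and
$$\vartheta(x)=(e^{x/2}-e^{-x/2})\prod_{n\ge1}\frac{(1-q^ne^x)(1-q^ne^{-x})}{(1-q^n)^2}.$$
For $0\le j,k<N$ with $\gcd(j,k,N)=1$ define
$$f_{\tau,j,k}(x)=e^{jx/N}\frac{\vartheta(x)\vartheta(-z)}{\vartheta(x-z)},\qquad z=2\pi i\,\frac{j\tau+k}N.$$
This is the Krichever function with periods $2\pi i$, $2\pi i\tau$ and multipliers $e^{2\pi ij/N}$, $e^{-2\pi ik/N}$. By \eqref{leg} a non-degenerate $f$ is determined by its lattice and multipliers. Hence every non-degenerate function of level $N$ is a \emph{rescaling} $f_{\tau,j,k}(\lambda x)/\lambda$ with $\tau$ in the standard closed fundamental domain $\mathcal D$ of $SL_2(\Z)$. The following description of the limits is well known (compare \cite{hi88}).

\begin{lemma}\label{cusps}
The elliptic functions of level $N$ are the rescalings of $f_{\tau,j,k}$ with $\tau\in\mathcal D\cup\{i\infty\}$ and $\lambda\in\C$, where $\lambda=0$ gives $f=x$. The degenerate ones are:
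\begin{itemize}
\item[(a)] the functions \eqref{abel} with $(s,t)=(j\gamma,(j-N)\gamma)$, where $1\le j\le N-1$ and $\gamma\in\C$;
\item[(b)] the functions $1/(\delta\coth\delta x-\kappa)$, where $\frac{\kappa+\delta}{\kappa-\delta}$ is a primitive $N$-th root of unity.
\end{itemize}
\end{lemma}

\begin{proof}
As $\tau\to i\infty$, the product formula gives
\begin{align*}
f_{\tau,j,k}(x)&\to e^{jx/N}(1-e^{-x})\qquad\text{for }j\ne0,\\
1/f_{\tau,0,k}(x)&\to\tfrac12\coth\tfrac x2-\tfrac12\coth\tfrac{\pi ik}N.
\end{align*}
The rescalings of these limits are (a) and (b); every $j$ occurs, since one can take $k=1$. The vector $(\alpha,\mu_2,\mu_3,\mu_4)$ of $f_{\tau,j,k}$ is continuous on the compact set $\mathcal D\cup\{i\infty\}$. It is never zero there, because the zero vector corresponds to $f=x$. So in a convergent sequence of rescalings the factors $\lambda$ are bounded, and it remains to pass to a subsequence along which $j$, $k$ are constant and $\tau$, $\lambda$ converge.
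\end{proof}

Let $I_N\subset\varOmega^U$ be the common kernel of the genera whose exponentials are elliptic functions of level $N$. It is homogeneous, since the level is preserved by rescaling. The \emph{coefficient rings} of level $N$ and of level dividing $N$ are the torsion-free rings
$$R_N=\varOmega^U/I_N,\qquad\widehat R_N=\varOmega^U\Big/\bigcap_{M\mid N,\ M>1}I_M.$$

\section{Main results}

Fix $N\ge2$. All the series $E_k$ have constant term $1$. Hence for any $A$ and $B$ there is a unique expansion
\begin{equation}\label{rem}
A^{N-1}=\sum_{i=0}^{N-2}c_iu^iE_{N-2-i}+\sum_{n\ge N-1}r_nu^n,\qquad c_0=1.
\end{equation}
Here $c_i$ and $r_n$ are integral polynomials of weights $i$ and $n$ in the coefficients of $A$ and $B$. Relation \eqref{rel} means that all $r_n$ vanish. For $N=2,3$ it gives the two relations quoted in the Introduction, and for $N=4$ it reads $A^3=A+2A_1uB+3A_1^2u^2$.

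\begin{theorem}\label{main}
Let $N\ge2$.
\begin{enumerate}
\item A Buchstaber law over $\C$ satisfies \eqref{rel} if and only if its exponential is an elliptic function of level $M$ for some divisor $M>1$ of $N$.
\item For a Buchstaber law over a $\Q$-algebra, \eqref{rel} is equivalent to $r_{N-1}=r_{N+1}=0$.
\item We have $\Q[\alpha,\mu_2,\mu_3,\mu_4]/(r_{N-1},r_{N+1})=\widehat R_N\otimes\Q$. So this ring classifies the Buchstaber laws over $\Q$-algebras which satisfy \eqref{rel}.
\end{enumerate}
\end{theorem}

For $N=2,3$ relation \eqref{bunk} is understood as \eqref{rel}. For the remaining levels we have

\begin{theorem}\label{product}
Let $N\ge4$.
\begin{enumerate}
\item If a Buchstaber law over $\C$ satisfies \eqref{bunk} for some $a_i,b_i\in\C$, then its exponential is an elliptic function of level at most $N$. If it is non-degenerate, then the level divides $N$.
\item The law of every elliptic function of level $N$ satisfies \eqref{bunk} for some $a_i,b_i\in\C$.
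\end{enumerate}
\end{theorem}

\begin{theorem}\label{ring}
Let $N\ge5$, and let $R$ be either $R_N$ or $\widehat R_N$. Then
$$\rho(R,n)=\begin{cases}
\infty&\text{if }n\le\min(4,N-2),\\
p&\text{if }n=p^r\ge5\text{ for a prime }p,\text{ and }p\mid N\text{ or }n\le N-2,\\
1&\text{otherwise.}
\end{cases}$$
For $n\ge5$ the same formula holds when $N=2,3,4$.
\end{theorem}

For example, the generators of $R_5$ have weights $1,2,3$ and $5^r$, and those of $R_7$ have weights $1,2,3,4,5$ and $7^r$, where $r\ge1$. Theorem \ref{ring} immediately gives

\begin{corollary}
For $N\ge2$ the $\Z_{(p)}$-algebra $R_N\otimes\Z_{(p)}$ is finitely generated if and only if $p\nmid N$. The $\Z[1/N]$-algebra $R_N[1/N]$ is generated in weights at most $\max(4,N-2)$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{main}]
For a Buchstaber law over a $\Q$-algebra $R$ put
$$W=f^NX^{N-1}=\frac{A^{N-1}}{u^{N-2}},\qquad V=R[X]+R[X]\,Y.$$
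The $R$-module $V$ has the basis $E_k/u^k=x^{-k}+\ldots$, $k\ge0$, so $R((x))=V\oplus xR[[x]]$. Dividing \eqref{rem} by $u^{N-2}$ we see that the component of $W$ in $xR[[x]]$ is
$$h=\sum_{n\ge N-1}r_nu^{n-N+2}.$$
Thus \eqref{rel} is equivalent to $W\in V$.

\medskip

1) Let $R=\C$ and let $f$ be non-degenerate. If $W\in V$, then $f^N=W/X^{N-1}$ is $\varLambda$-periodic, so $f$ has level dividing $N$. Conversely, if $f^N$ is periodic, then $W$ is an elliptic function with divisor $(N-1)(-z)-(z)-(N-2)(0)$. Hence $h$ is an elliptic function whose only possible pole is a simple pole at $z$. So $h$ is constant, and $h=h(0)=0$. The $r_n$ are polynomials in the coefficients of $f$, so they also vanish on the degenerate functions of level dividing $N$.

Now let $f$ be degenerate and $W\in V$. We use \eqref{deg}.

Suppose that $\kappa^2=\delta^2$. Then $V=\C[w]$, and $f^N=W/X^{N-1}$ is rational in $w$. If $\delta=0$, this forces $f=x$. If $\delta\ne0$, then
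$$f^N=\mathrm{const}\cdot T^{j-N}(T-1)^N,\qquad j=\frac{N(\alpha+\delta)}{2\delta}\in\Z.$$
The function $X=w^2-\delta^2$ has simple zeros at $T=0,\infty$, so the poles of $f^N$ at these points have order at most $N-1$. Hence $1\le j\le N-1$, and $f$ is in the family (a) of Lemma \ref{cusps}, with $\gamma=2\delta/N$.

Suppose that $\kappa^2\ne\delta^2$. Then $X$ and $Y$ are regular at $w=\pm\delta$, and so is
$$W=e^{N(\alpha-\kappa)x}\,\frac{(w+\kappa)^{N-1}}{w-\kappa}.$$
The second factor is finite and nonzero at $\pm\delta$. So the first factor is rational in $w$ and regular at $\pm\delta$, which gives $\alpha=\kappa$. If $\delta=0$, then $dX/dw$ and $dY/dw$ vanish at $w=0$, while $W^{-1}dW/dw$ equals $N/\kappa$ there. This is impossible, so $\delta\ne0$. Each of $X$ and $Y$ takes the same value at $\delta$ and $-\delta$, and hence so does $W$. This means that $(\kappa+\delta)^N=(\kappa-\delta)^N$. So $f$ is in the family (b) for a divisor $M>1$ of $N$.

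\medskip

2) Consider the differential operator
$$Dg=Xg'+\bigl((N-2)XY-N\alpha X-(N-1)\mu_3\bigr)g.$$
By \eqref{sys} we have $DW=0$. Let $V_0=R[X]+R[X]\,XY$. It is an $R[X]$-module containing $X'$, so $D$ maps $R[X]$ to $V_0$. Further, \eqref{sys} and \eqref{int} give
\begin{align*}
DY&=(N-1)(X^2+\mu_2X+\mu_4)-2X^2-\mu_2X-N\alpha XY\in V_0,\\
XX'Y&=\mu_3XY-2X(X^2+\mu_2X+\mu_3Y+\mu_4)\in V_0.
\end{align*}
By the Leibniz rule $D$ maps $V$ to $V_0$. Therefore $Dh=-D(W-h)\in V_0$.

Suppose that $h\ne0$, and let $r_n$ be its first nonzero coefficient. Then
$$Dh=n\,r_nx^{n-N-1}+\ldots,\qquad n\,r_n\ne0.$$
The lowest exponent of a nonzero element of $V_0$ is one of $0,-2,-3,\ldots$ As $n\ge N-1$, we get $n=N-1$ or $n=N+1$.

\medskip

3) By 1), 2) and the Nullstellensatz it is enough to show that the subscheme $\varSigma\subset\C^4$ given by $r_{N-1}=r_{N+1}=0$ is reduced. All its irreducible components have dimension at least $2$. By 1) and Lemma \ref{cusps} its degenerate points lie on finitely many curves. So non-degenerate points are dense in each component.

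Take a Zariski tangent vector to $\varSigma$ at a non-degenerate point, and represent it by an analytic curve in $\C^4$ with parameter $s$. By 2), applied to $R=\C[s]/(s^2)$, all $r_n$ are $O(s^2)$ along this curve. The function $h_s(x)$ is meromorphic in $s$ and $x$, so both $h_s$ and $\partial h_s/\partial s$ vanish identically in $x$ at $s=0$. Since $W_s-h_s$ is elliptic, we have
$$(\varepsilon_i(s)^N-1)W_s(x)=h_s(x+\omega_i(s))-h_s(x)=O(s^2)$$
for generic $x$. Hence $d\varepsilon_1$ and $d\varepsilon_2$ vanish on the tangent space of $\varSigma$, which therefore has dimension at most $2$.

So $\varSigma$ is a generically smooth complete intersection of dimension $2$. A complete intersection has no embedded components, and thus $\varSigma$ is reduced.
\end{proof}

\begin{proof}[Proof of Theorem \ref{product}]
1) Dividing \eqref{bunk} by $u^{N-2}$ we obtain
\begin{equation}\label{pq}
P(Y)=f^NQ(X),\qquad\deg P=N-2,\quad\deg Q=N-1.
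\end{equation}
We will use nothing else about the polynomials $P$ and $Q$. If $f$ is non-degenerate, then $f^N$ is $\varLambda$-periodic, so the level divides $N$.

Let $f$ be degenerate with $\kappa^2=\delta^2$. Then $f^N$ is rational in $w$, and for $\delta\ne0$ its poles at $T=0,\infty$ have order at most $\deg Q=N-1$. As in the previous proof, $f$ is in the family (a), so it has level $N$.

Let $\kappa^2\ne\delta^2$. The function $X$ is invariant under $w\mapsto-w$, and $Y$ is invariant under
$$w\mapsto\kappa+\frac{\kappa^2-\delta^2}{w-\kappa}.$$
Both involutions take $\delta$ to $-\delta$. So $f^N$ is a rational function of $w$ with equal orders at $\delta$ and $-\delta$. This forces $\alpha=\kappa$ and $f=1/(w-\kappa)$.

The coordinate $x$ identifies the complement of $\{\pm\delta\}$ in the $w$-sphere with the group $\C/\frac{\pi i}\delta\Z$, or with $\C$ if $\delta=0$. The point $w=\infty$ corresponds to $0$, and we denote by $z$ the point corresponding to $w=\kappa$. The two involutions become $x\mapsto-x$ and $x\mapsto z-x$. Let $o_P(x)$ and $o_Q(x)$ be the orders of $P(Y)$ and $Q(X)$ at $x$. Then
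$$o_P(x)=o_P(z-x),\qquad o_Q(x)=o_Q(-x),$$
and $o_P(x)=o_Q(x)$ for $x\ne0,z$ by \eqref{pq}. Both $Y$ and $f$ have a simple pole at $z$, so $o_Q(z)=N-(N-2)=2$. Let $M\le\infty$ be the order of $z$. For $1\le k\le M-2$ we have
$$o_Q(kz)=o_Q(-kz)=o_P(-kz)=o_P((k+1)z)=o_Q((k+1)z).$$
Hence $Q(X)$ has a double zero at every nonzero multiple of $z$. It has $2(N-1)$ zeros in all, so $M\le N$. In particular, $\delta\ne0$, and $e^{2\delta z}=\frac{\kappa+\delta}{\kappa-\delta}$ is a primitive $M$-th root of unity. By Lemma \ref{cusps}, $f$ has level $M$.

\medskip

2) Let $f$ be non-degenerate of level $N$. We factor $f^N$ along the multiples of $z$, in the manner of Miller's formula for functions with such a divisor \cite{mi04}. Namely, we claim that
\begin{equation}\label{mil}
\prod_{k=2}^{N-1}\bigl(Y-Y(kz)\bigr)=f^N\prod_{k=1}^{N-1}\bigl(X-X(kz)\bigr).
\end{equation}
The divisor of $Y-Y(kz)$ is $(kz)+((1-k)z)-(0)-(z)$, that of $X-X(kz)$ is $(kz)+(-kz)-2(0)$, and that of $f^N$ is $N(0)-N(z)$. So both sides of \eqref{mil} are elliptic functions with the divisor
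$$2\sum_{k=2}^{N-1}(kz)-(N-2)\bigl((0)+(z)\bigr).$$
Both have the leading term $x^{2-N}$, and the claim follows.

On the left the factors with indices $k$ and $1-k$ modulo $N$ coincide. There is one unpaired factor for odd $N$, and none for even $N$. On the right the factors with indices $k$ and $-k$ coincide, and $k=\pm1$ gives $X^2$. There is one unpaired factor for even $N$, and none for odd $N$. So \eqref{mil} multiplied by $u^{N-2}$ has the form \eqref{bunk}.

It remains to pass to the limits in Lemma \ref{cusps}. Put $\psi=\vartheta'/\vartheta$. For $f=f_{\tau,j,k}$ we have
$$X(x)=\psi'(z)-\psi'(x),\qquad Y(x)=\frac jN-\alpha+\psi(x)-\psi(x-z).$$
The product formula and the identity $\psi(x+2\pi i\tau)=\psi(x)-1$ show that the values of $\psi$ and $\psi'$ at $z,2z,\ldots,(N-1)z$ have finite limits as $\tau\to i\infty$. So the parameters $a_i$, $b_i$ converge, and \eqref{bunk} holds in the limit. A rescaling multiplies $a_i$ by $\lambda^2$ and $b_i$ by $\lambda$, and preserves \eqref{bunk}.
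\end{proof}

\begin{remark}
A degenerate solution of \eqref{bunk} need not have level dividing $N$. The functions (b) of level $3$ have $A=1+A_1u$ and $B=1+A_1^2u^2$. They satisfy
$$(B+A_1u)^2(B+2A_1u)=A^2(A+A_1^2u^2)^2,$$
which is \eqref{bunk} for $N=5$. By Lemma \ref{cusps} they are not of level $5$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{ring}]
Since $R_N$ is a quotient of $\widehat R_N$, the number $\rho(R_N,n)$ divides $\rho(\widehat R_N,n)$. So it is enough to prove the upper bounds for $\widehat R_N$ and the lower bounds for $R_N$.

\medskip

1) \emph{Upper bounds.} The law over $\widehat R_N\otimes\Q$ is a Buchstaber law, and by \eqref{ab} the coefficients of $A$ and $B$ lie in $\widehat R_N$. So Theorem \ref{bu} applies. By Theorem \ref{main} all $r_n$ vanish in $\widehat R_N$.

From \eqref{laz} and \eqref{ab} we get, for $n\ge2$ and modulo decomposables,
$$A_n\equiv\frac{1-(-1)^n}{d_n}\,e_n,\qquad B_n\equiv\frac{n+1}{d_n}\,e_n.$$
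Let $n\ge N-1$. The terms of \eqref{rem} with $1\le i\le N-2$ contribute only decomposable elements to $r_n$. Hence $r_n\equiv\frac N2A_n$ for even $N$, and $r_n\equiv\frac{N+1}2A_n-B_n$ for odd $N$. Thus $r_n\equiv(k_n/d_n)\,e_n$, where
$$k_n=\begin{cases}
N&\text{if $N$ is even and $n$ is odd,}\\
0&\text{if $N$ is even and $n$ is even,}\\
N-n&\text{if $N$ is odd and $n$ is odd,}\\
-(n+1)&\text{if $N$ is odd and $n$ is even.}
\end{cases}$$
If $n=p^r$ and $p\nmid N$, then $p\nmid k_n$. Together with Theorem \ref{bu} this gives all the upper bounds for $n\ge5$. For $N=5$ and $n=4$ we have $r_4\equiv-e_4$, so $\rho(\widehat R_5,4)=1$.

\medskip

2) \emph{Lower bounds for $n=p^r\ge5$.} For the exponential \eqref{abel} we have
$$f(x+y)=f(x)e^{ty}+f(y)e^{tx}+(s-t)f(x)f(y).$$
By the Lagrange inversion formula, the coefficient of $u^n$ in $e^{tx}$ is
$$S_n=\frac tn\operatorname*{Res}_{x=0}\frac{e^{tx}\,dx}{f(x)^n}=\frac{(-1)^{n-1}\,t}{n!}\prod_{i=1}^{n-1}\bigl(is+(n-1-i)t\bigr);$$
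the residue is computed in the variable $e^{(s-t)x}-1$, and the case $s=t$ follows by continuity. So the Abel law is
$$F(u,v)=u+v+(s+t)uv+\sum_{n\ge2}S_n(u^nv+uv^n).$$
Let $\varGamma=\bigoplus_{n\ge0}\Z\,\gamma^n/n!$ be the ring of divided powers. For $s,t\in\Z\gamma$ this law is defined over $\varGamma$, and it gives a graded homomorphism $\varphi_{s,t}\colon\varOmega^U\to\varGamma$.

In weight $n=p^r$ the quotient of $\varGamma$ by decomposables is $\Z/p$, because the greatest common divisor of the numbers $\binom ni$, $0<i<n$, is $p$. If $s\equiv t\equiv\gamma\pmod p$, then
$$S_n\equiv(1-n)^{n-1}\,\frac{\gamma^n}{n!}\pmod p,$$
so $S_n$ generates this group. Therefore $p$ divides $\rho(R_N,n)$ as soon as we find $s\equiv t\equiv\gamma\pmod p$ such that $\varphi_{s,t}$ vanishes on the part of $I_N$ of weight $n$.

If $p\mid N$, take $(s,t)=(\gamma,(1-N)\gamma)$. By Lemma \ref{cusps} the homomorphism $\varphi_{s,t}$ vanishes on all of $I_N$.

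If $n\le N-2$, take $s=t=\gamma$. Let $g\in I_N$ have weight $n$. Its value on the law with exponential \eqref{abel} is a form of degree $n$ in $s$ and $t$. By Lemma \ref{cusps} this form vanishes at the $N-1$ distinct points $(j:j-N)$ of the projective line. So it is zero, and $\varphi_{\gamma,\gamma}(g)=0$.

\medskip

3) \emph{The case $N\ge5$, $n\le\min(4,N-2)$.} We show that $I_N$ is zero in weight $n$. Regard $g\in I_N$ of weight $n$ as a polynomial in $\alpha,\mu_2,\mu_3,\mu_4$. By the last argument $g$ vanishes on all the functions \eqref{abel}, that is, for $\mu_3=\mu_4=0$. So $g=0$ for $n\le2$, while $g=c\mu_3$ for $n=3$ and $g=c\alpha\mu_3+c'\mu_4$ for $n=4$, with constants $c$, $c'$.

Consider $f_{\tau,j,1}$ for $j=1,2$. Since $j<N/2$, we have $e^z\to0$ and $qe^{-z}=o(e^z)$ as $\tau\to i\infty$. The function $\wp+\psi'$ is constant, so the product formula shows that $\wp'(z)$ and $\wp''(z)$ are both asymptotic to $e^z$. Hence $\mu_3\ne0$ near the limit, and
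$$\frac{\mu_4}{\mu_3}\to-\frac12,\qquad\alpha\to\frac jN-\frac12.$$
The limits of $\alpha$ for $j=1$ and $j=2$ are different, so $g=0$ in both cases. Therefore $\rho(R_N,n)=\infty$.
\end{proof}

\begin{remark}
By Theorem \ref{main}, the ring $\widehat R_N$ is obtained from the coefficient ring of the universal Buchstaber law by imposing \eqref{rel} and dividing by the torsion. We have not determined this torsion.
\end{remark}

\end{document}
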